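\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[noadjust]{cite}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\ff}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Optimal distance and length of cyclic codes\\ with hierarchical locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cyclic codes with hierarchical locality constructed by Chen and Barg are known to be optimal under a system of arithmetic conditions on the local dimensions. We remove these conditions by finding the exact optimum. For any number of levels, any local lengths $n_1|\cdots|n_h|n$, and any feasible dimensions, we determine the largest distance of a cyclic code and attain it whenever $n|(q-1)$. The upper bound assumes nothing about the position of the repair groups. We also show that, for $n_h|(q-1)$, optimal cyclic codes can be arbitrarily long if their distance is at most twice the top local distance, and have length less than $2qn_h$ otherwise. Finally, we give ranges of parameters in which these codes are optimal among all linear codes with hierarchical locality, and examples showing that this is not always so.
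\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\subsection{Hierarchical locality: definitions and the problem}

A locally recoverable (LRC) code allows one to compute an erased symbol from a few other symbols, a requirement that comes from distributed storage \cite{GHSY}. Distance-optimal LRC codes over fields of linear size were found among subcodes of Reed--Solomon codes \cite{TB}, and some of them turned out to be cyclic \cite{TBGC,CXHF}. This paper deals with the multilevel version of the problem, in which heavier erasure patterns are passed to larger local codes. We ask what the largest distance of a cyclic code of this kind is, how long a cyclic code with that distance can be, and whether a noncyclic code can do better.

All codes are linear, and $\cC_X$ denotes the restriction of a code $\cC$ to a set of coordinates $X$.

\begin{definition}[\textsc{H-LRC codes} \cite{SAK}]\label{def:H}
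A code $\cC$ has \emph{locality} $(r_1,\delta_1),\dots,(r_h,\delta_h)$ if every coordinate belongs to a set $B$, called a \emph{repair group of level $h$}, such that $\dim\cC_B\le r_h$, $d(\cC_B)\ge\delta_h$, and, when $h\ge2$, the \emph{local code} $\cC_B$ has locality $(r_1,\delta_1),\dots,(r_{h-1},\delta_{h-1})$.
\end{definition}

The zero code is given infinite distance. Locality then passes to subcodes and survives the deletion of identically zero coordinates. By \cite{SAK}, an $[n,k,d]$ code with this locality and $1=\delta_0\le\delta_1\le\dots\le\delta_h$ satisfies
\begin{equation}\label{eq:SAK}
d\le n-k+\delta_h-\sum_{l=1}^h\Big\lceil\frac{k}{r_l}\Big\rceil(\delta_l-\delta_{l-1}).
\end{equation}

The cyclic codes of Chen and Barg \cite{CB} are specified by the lengths and dimensions of their local codes, and we adopt the same setting.

\begin{definition}[\textsc{Admissible parameters}]\label{def:adm}
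Positive integers $n_i,r_i$ are \emph{admissible} if
\[
1=n_0\,|\,n_1\,|\cdots|\,n_h\,|\,n_{h+1}=n,\qquad 1=r_0\le r_1\le\dots\le r_h\le r_{h+1}=k,
\]
and $r_{i+1}/n_{i+1}\le r_i/n_i$ for $0\le i\le h$. A cyclic code has \emph{type} $(n_i,r_i)_{i=1}^h$ if for each $i$ it has a restriction of length $n_i$ and dimension at most $r_i$.
\end{definition}

The condition on the rates is forced whenever a code is partitioned into local codes of the preceding level. Throughout the paper the parameters are admissible. For integers $t\ge0$ put
\begin{equation}\label{eq:F}
F_0(t)=t,\qquad F_i(t)=\Big\lfloor\frac t{r_i}\Big\rfloor n_i+F_{i-1}(t\bmod r_i),\quad 1\le i\le h.
\end{equation}
In words, to compute $F_h(t)$ one writes $t=\sum_{i=0}^h a_ir_i$ greedily, starting with $r_h$, and forms $\sum_{i=0}^h a_in_i$. From now on $\delta_i$ stands for
\begin{equation}\label{eq:delta}
\delta_0=1,\qquad \delta_i=n_i-F_{i-1}(r_i-1),\quad 1\le i\le h+1 .
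\end{equation}

\subsection{Previous work and new results}

The first codes meeting \eqref{eq:SAK} were evaluation codes whose local dimensions divide one another \cite{SAK,BBV}. Chen and Barg \cite[Sec.~II-A]{CB} constructed cyclic codes of length $n|(q-1)$ with any number of levels. They proved that these codes meet \eqref{eq:SAK} if a system of equalities involving the numbers $\lceil r_i/r_j\rceil$ holds. Further families, some of them cyclic, appear in \cite{LC,ZL,KWG,CZL}, where optimality is also measured by \eqref{eq:SAK}. Dukes, Micheli and Pallozzi Lavorante \cite{DMP} observed that this bound is not always tight. They sharpened it for $h=2$, $\delta_1=2$, $\delta_2\le r_1+1$, assuming that the repair groups form nested partitions, and gave matching codes for $r_2|k$. We know of no earlier determination of the optimum for general $h$.

Our main result, Theorem~\ref{thm:main}, is that for \emph{all} admissible parameters the largest distance of a cyclic $[n,k]$ code of type $(n_i,r_i)_{i=1}^h$ is
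\[
\delta_{h+1}=n-F_h(k-1).
\]
The codes that attain it are an evaluation form of the recursive construction of \cite{CB}. The new part is the converse, in which the repair groups need not be cosets, disjoint, or nested. We obtain from it a necessary and sufficient condition for equality in \eqref{eq:SAK}. It shows that, unless the local dimensions divide one another, \eqref{eq:SAK} typically overestimates the optimum by an amount proportional to $k$. These results are in Sec.~\ref{sec:dist}.

The next question is the length of optimal codes. For one level, optimal cyclic codes of unbounded length are known for several distances up to $2\delta_1$ \cite{LXY,FF}. For $d>2\delta_1$ the known general upper bounds on the length are polynomial in $q$, and noncyclic codes of superlinear length exist \cite{GXY,CMST,KWG}. For several levels, \cite[Sec.~II-B]{CB} gives cyclic codes of unbounded length with $d=\delta_h+1$, again under arithmetic conditions, and leaves upper bounds open. In Sec.~\ref{sec:len} we settle the order of growth for cyclic codes under the assumption $n_h|(q-1)$ made there: the length is unbounded if $d\le2\delta_h$, and is less than $2qn_h$ otherwise. The linear bound seems to be new even for $h=1$.

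In Sec.~\ref{sec:all} we compare our codes with arbitrary codes satisfying Definition~\ref{def:H}. For two levels with $\delta_1=2$ they remain optimal once the dimension and distance exceed explicit constants, apart from one exceptional family of local parameters. We prove a similar result for any number of sufficiently separated levels. The corresponding statement for all parameters is false, and we give two kinds of counterexamples.

\subsection{Ranks of coordinate sets in cyclic codes}

For an $[n,k]$ code $\cC$ write $\rk X=\dim\cC_X$. This function is submodular: $\rk(X\cup Y)+\rk(X\cap Y)\le\rk X+\rk Y$. A set is \emph{closed} if adding any coordinate increases its rank. Put
\[
\phi_\cC(t)=\max\{|X|:\rk X\le t\},\qquad 0\le t<k .
\]
The $j$th generalized Hamming weight \cite{Wei}, that is, the least support size of a $j$-dimensional subcode, is $d_j(\cC)=n-\phi_\cC(k-j)$. In particular $d(\cC)=n-\phi_\cC(k-1)$.

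The following lemma underlies our upper bounds. Its proof uses the union--intersection transform familiar from additive number theory \cite{Nat}. A different inequality, $d_{i+j}\le d_i+d_j$, is studied in \cite{DFKT}.

\begin{lemma}\label{lem:super}
Let $\cC$ be cyclic or, more generally, invariant under a transitive group of permutations. Then $\phi_\cC(u+v)\ge\phi_\cC(u)+\phi_\cC(v)$ whenever $u+v<k$.
\end{lemma}
\begin{proof}
Consider the pairs of sets $(X,Y)$ with
\[
|X|+|Y|=\phi_\cC(u)+\phi_\cC(v),\qquad \rk X+\rk Y\le u+v .
\]
Such pairs exist, and we take one with $|X|$ largest. Since $\rk X<k$, some coordinate lies outside $X$. If $Y\neq\emptyset$, there is an automorphism $\sigma$ with $\sigma Y\not\subset X$. By submodularity $(X\cup\sigma Y,X\cap\sigma Y)$ is again such a pair, and its first set is larger. Hence $Y=\emptyset$, and $X$ proves the inequality.
\end{proof}

\section{The largest distance of a cyclic H-LRC code}\label{sec:dist}
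\subsection{Construction}

By an \emph{$l$-interval} we mean a set $\{jn_l,\dots,(j+1)n_l-1\}$, $j\ge0$.

\begin{lemma}\label{lem:F}
We have $1=\delta_0\le\delta_1\le\dots\le\delta_{h+1}$. For $i\le h$, the increment $F_i(t+1)-F_i(t)$ equals $\delta_l$, where $l\le i$ is the largest index for which the two values lie in different $l$-intervals. In particular, it is between $1$ and $\delta_i$.
\end{lemma}
\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Let $\nu=n_i/n_{i-1}$. Since $r_i\le\nu r_{i-1}$ and $F_{i-1}$ is increasing,
\[
\delta_i\ge F_{i-1}(\nu r_{i-1})-F_{i-1}(\nu r_{i-1}-1)=\delta_{i-1},
\]
and this also applies to $i=h+1$. Thus $F_{i-1}(r_i-1)<n_i$. If $r_i|(t+1)$, then $F_i(t)$ and $F_i(t+1)$ lie in different $i$-intervals and differ by $\delta_i$. Otherwise they lie in the same $i$-interval, and modulo $n_i$ they are consecutive values of $F_{i-1}$.
\end{proof}

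For $1\le i\le h+1$ define the set of exponents
\[
S_i=\{F_{i-1}(t):0\le t<r_i\}\subset\{0,\dots,n_i-1\}.
\]
By \eqref{eq:F}, $S_{i+1}$ consists of the $r_{i+1}$ smallest nonnegative integers whose residues modulo $n_i$ are in $S_i$. In particular, $S_{i+1}$ contains $S_i$ and reduces to $S_i$ modulo $n_i$. For $n_i|(q-1)$ let $G_i\subset\ff_q^*$ be the subgroup of order $n_i$, and put
\[
\cE_i=\big\{(f(z))_{z\in G_i}: f\in\operatorname{span}_{\ff_q}\{x^e:e\in S_i\}\big\}.
\]

\begin{proposition}\label{prop:con}
The code $\cE_i$ is a cyclic $[n_i,r_i]$ code with $\phi_{\cE_i}(t)\le F_{i-1}(t)$ for all $t<r_i$. For $i\le h$, the restriction of $\cE_{i+1}$ to any coset of $G_i$ is $\cE_i$.
\end{proposition}
\begin{proof}
The polynomials have degree less than $n_i$, and their span is invariant under $x\mapsto cx$ for $c\ne0$. This gives the dimension and cyclicity. If $\rk X\le t$, some nonzero combination of the $t+1$ lowest monomials vanishes on $X$. Its degree is at most $F_{i-1}(t)$, so $|X|\le F_{i-1}(t)$. Finally, on the coset $cG_i$ we have $(cz)^e=c^ez^{e\bmod n_i}$, and $S_{i+1}$ reduces to $S_i$.
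\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:main}
Let the parameters be admissible.

(a) If $n|(q-1)$, then $\cE_{h+1}$ is a cyclic $[n,k,\delta_{h+1}]$ code over $\ff_q$ with locality $(r_1,\delta_1),\dots,(r_h,\delta_h)$. Its local codes of level $i$ are cyclic $[n_i,r_i,\delta_i]$ codes.

(b) Every cyclic $[n,k]$ code $\cC$ of type $(n_i,r_i)_{i=1}^h$, over any field, satisfies $\phi_\cC(t)\ge F_h(t)$ for all $t<k$. In particular,
\[
d(\cC)\le n-F_h(k-1)=\delta_{h+1}.
\]
\end{theorem}
\begin{proof}
(b) Let $t=\sum a_ir_i$ be the greedy expansion. If $a_i>0$, then $r_i<k$ and $\phi_\cC(r_i)\ge n_i$. Lemma~\ref{lem:super} gives $\phi_\cC(t)\ge\sum a_in_i=F_h(t)$.

(a) By Proposition~\ref{prop:con}, $\cE_i$ has type $(n_l,r_l)_{l<i}$. That proposition and part (b) give $\phi_{\cE_i}(t)=F_{i-1}(t)$ for $t<r_i$, so $d(\cE_i)=\delta_i$. The cosets of $G_1,\dots,G_h$ serve as repair groups.
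\end{proof}

We call a cyclic code of type $(n_i,r_i)_{i=1}^h$ \emph{optimal} if its distance is $\delta_{h+1}$. The proof shows that $\cE_{h+1}$ and all of its local codes are optimal, and that they maximize every generalized Hamming weight. Applying Lemma~\ref{lem:super} to such a code with $i$ levels and large dimension gives a numerical fact that we need later.

\begin{corollary}\label{cor:F}
Each $F_i$ is superadditive. Hence $r_iF_i(t)\le F_i(r_it)=n_it$.
\end{corollary}

\subsection{Comparison with the Singleton-type bound}

The optimum has the same form as \eqref{eq:SAK}, with different coefficients.

\begin{proposition}\label{prop:w}
Let $w_l$ be the number of $l$-intervals that meet $S_{h+1}$. Then $w_l\ge\lceil k/r_l\rceil$ and
\begin{equation}\label{eq:w}
\delta_{h+1}=n-k+\delta_h-\sum_{l=1}^h w_l(\delta_l-\delta_{l-1}).
\end{equation}
Thus an optimal cyclic code meets \eqref{eq:SAK} if and only if $w_l=\lceil k/r_l\rceil$ for every $l$ with $\delta_l>\delta_{l-1}$. If $l<h$ and $r_l\nmid r_{l+1}$, then $w_l\ge(k+\lfloor k/r_h\rfloor)/r_l$.
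\end{proposition}
\begin{proof}
Exactly $w_l-1$ pairs of consecutive elements of $S_{h+1}$ lie in different $l$-intervals. Summing the increments in Lemma~\ref{lem:F}, we find
\[
F_h(k-1)=k-1+\sum_{l=1}^h(w_l-1)(\delta_l-\delta_{l-1}),
\]
which is \eqref{eq:w}. Each $l$-interval contains at most $r_l$ elements of $S_{h+1}$, so $w_lr_l\ge k$. Moreover, at least $\lfloor k/r_h\rfloor$ of the $(l+1)$-intervals contain exactly $r_{l+1}$ elements. If $r_l\nmid r_{l+1}$, each of them includes an $l$-interval with between $1$ and $r_l-1$ elements. Therefore $w_lr_l\ge k+\lfloor k/r_h\rfloor$.
\end{proof}

So if $r_l\nmid r_{l+1}$ and $\delta_l>\delta_{l-1}$ for some $l<h$, no cyclic code with these local parameters meets \eqref{eq:SAK} once $k\ge r_lr_h$. No weakening of the conditions in \cite{CB} could have covered this range.

\begin{example}\label{ex:1}
Take $q=163$, $n=81$, and the local codes $[3,2,2]$, $[9,3,6]$, $[27,5,17]$ of \cite[Example~1]{CB}. For $k=7$ we recover the distance $53$ found there. For $k=11$,
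\[
S_4=\{0,1,3,9,10,27,28,30,36,37,54\},\qquad (w_1,w_2,w_3)=(7,5,3).
\]
The optimal distance is $27$, whereas \eqref{eq:SAK} allows $32$.
\end{example}

\section{The length of optimal cyclic codes}\label{sec:len}

In this section $N=n_h$, $R=r_h$, $\delta=\delta_h$, and $F=F_h$. Write
\[
n=mN,\qquad k=mR-s,\qquad s=\tau R+u,\quad 0\le u<R .
\]
Then $k-1=(m-\tau-1)R+(R-1-u)$, so the optimal distance is
\begin{equation}\label{eq:ds}
d=\delta_{h+1}=(\tau+1)N-F(R-1-u).
\end{equation}
It is a strictly increasing function of $s$ that does not depend on $m$, and $\tau N<d\le(\tau+1)N$. The question is how large $m$ can be for given $s$ and $q$.

\begin{theorem}\label{thm:len}
Let $N|(q-1)$, $m\ge2$, $k\ge2$, and let $d$ be given by \eqref{eq:ds}.

(a) If $d\le2\delta$, then for every $m$ coprime to $N$ there is an optimal cyclic code of length $mN$ over $\ff_q$ with the local codes $\cE_1,\dots,\cE_h$.

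(b) If $d>2\delta$, then every optimal cyclic code over $\ff_q$ satisfies
\[
m\le q+\max\{R,\tau-1\}<2q .
\]
\end{theorem}

\subsection{Codes of unbounded length}

We use a standard array construction (compare \cite{ZL} and \cite[Sec.~III]{KWG}).

\begin{proof}[Proof of Theorem~\ref{thm:len}(a)]
For $s=R$ the value \eqref{eq:ds} is $N+\delta\ge2\delta$, so $s\le R$. Let $W\subset\cE_h$ be spanned by the $R-s$ monomials of lowest degree. Consider the $m\times N$ arrays whose rows belong to $\cE_h$ and add up to a word of $W$. They form a code of dimension $mR-s$ whose restriction to each row is $\cE_h$. It is invariant under $\Z_m\times\Z_N\cong\Z_n$, so it is cyclic in a suitable ordering of the coordinates.

An array with two nonzero rows has weight at least $2\delta\ge d$. If only one row is nonzero, that row lies in $W$. Then $s<R$, and the weight is at least $N-F(R-s-1)=d$.
\end{proof}

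\subsection{A linear bound on the length}

We first need to locate a local code. For $h=1$, the repair sets of optimal cyclic codes were described by Cai and Schwartz \cite{CS}. The next lemma, proved in Appendix~\ref{app:coset}, gives what we need for any $h$.

\begin{lemma}\label{lem:coset}
Let $\cC$ be an optimal cyclic code with $\lfloor(k-1)/R\rfloor\ge2R$. Let $H=m\Z_n$ be the subgroup of order $N$, and let $V=\cC_H$. Then $\dim V=R$, and every subcode of $V$ of dimension $e\ge1$ has distance at most $N-F(e-1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:len}(b)]
Let $\cC$ be optimal. By Theorem~\ref{thm:main}(b), a two-dimensional subcode vanishes on $F(k-2)$ coordinates. Averaging the weights of its nonzero words and using Lemma~\ref{lem:F}, we get
\[
d\le\frac q{q+1}\big(n-F(k-2)\big)\le\frac q{q+1}(d+\delta).
\]
Hence $d\le q\delta\le qN$ and $\tau<q$. Since also $R\le N<q$, the second inequality of the theorem holds.

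Suppose that $\lfloor(k-1)/R\rfloor<2R$. As $\delta\le N-R+1$,
\[
n=d+F(k-1)<q(N-R+1)+2RN\le(q+R+1)N ,
\]
so $m\le q+R$. We may therefore assume that Lemma~\ref{lem:coset} applies.

\emph{Decomposition of the code.} Let $G\subset\ff_q^*$ be the group of order $N$. The factors in $x^n-1=\prod_{\lambda\in G}(x^m-\lambda)$ are pairwise coprime. The generator polynomial of $\cC$ is thus $\prod_\lambda g_\lambda$ with $g_\lambda|(x^m-\lambda)$; repeated roots are allowed. Put $s_\lambda=\deg g_\lambda$ and $T=\{\lambda:s_\lambda<m\}$. For $I\subset G$ let $V_I$ be the space of polynomials of degree less than $N$ that vanish on $G\setminus I$, so that $\dim V_I=|I|$. If $v\in V_I$, then $x^m-\lambda$ divides $v(x^m)$ for all $\lambda\notin I$. Consequently, for $v\in V_I$ and $\deg b<m$,
\begin{equation}\label{eq:prod}
g_\lambda|b\ \text{ for all }\lambda\in I\quad\Longrightarrow\quad b(x)v(x^m)\in\cC,
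\end{equation}
and this codeword has weight $\wt(b)\wt(v)$.

Write a codeword as $c(x)=\sum_{j<m}x^jc_j(x^m)$, so that $c_0$ is its restriction to $H$. The constant term of $c(x)\bmod(x^m-\lambda)$ is $c_0(\lambda)$, whence $V\subset V_T$. Conversely, $g_\lambda(0)\neq0$, so \eqref{eq:prod} with $b=g_\lambda$ gives $V_{\{\lambda\}}\subset V$ for $\lambda\in T$. Therefore $V=V_T$, $|T|=R$, and $\sum_{\lambda\in T}s_\lambda=s$.

The nonzero words of $V_{\{\lambda\}}$ have weight $N$, and $d>\tau N$. By \eqref{eq:prod}, every nonzero multiple of $g_\lambda$ of degree less than $m$ has weight at least $\tau+1$. In particular $s_\lambda\ge\tau$, and so the set
\[
I=\{\lambda\in T:s_\lambda=\tau\}
\]
has at least $R-u\ge1$ elements.

\emph{Case $\tau\ge2$.} For $\lambda\in I$, the multiples of $g_\lambda$ form an $[m,m-\tau,\tau+1]$ MDS code. An MDS code of redundancy $\tau\ge2$ has length at most $q+\tau-1$ \cite[Ch.~11]{MS}.

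\emph{Case $\tau=0$.} Taking $b=1$ in \eqref{eq:prod}, we get $d\le N-F(|I|-1)$ from Lemma~\ref{lem:coset}. Comparison with \eqref{eq:ds} shows that $|I|=R-u$. The remaining $u$ degrees $s_\lambda$ are positive and add up to $u$, so each equals $1$. Hence $g_\lambda$ divides $x^{q-1}-1$ for all $\lambda\in T$. If $m\ge q$, then \eqref{eq:prod} with $b=x^{q-1}-1$ gives $d\le2d(V)\le2\delta$, a contradiction.

\emph{Case $\tau=1$.} Suppose that $m\ge q+2$. Taking $b=x^{q-1}-1$ and $v\in V_I$, we obtain
\[
2N-F(R-1-u)=d\le2\big(N-F(R-1-u)\big).
\]
This forces $u=R-1$ and $d=2N$. Moreover $R\ge2$, since $R=1$ would give $\delta=N$. Fix $\lambda\in I$. The other $R-1$ degrees add up to $2R-2$, so $s_{\lambda'}\le2$ for some $\lambda'\in T\setminus\{\lambda\}$.

Modulo $g_{\lambda'}$, the powers $1,x,\dots,x^{q+1}$ are $q+2$ nonzero vectors in a space of dimension at most $2$, so two of them are proportional. Therefore $g_{\lambda'}|(x^l-\gamma')$ for some $1\le l\le q+1$ and $\gamma'\in\ff_q$. Being linear, $g_\lambda$ divides $x^l-\gamma$ for some $\gamma\in\ff_q$. For nonzero $v\in V_{\{\lambda\}}$ and $v'\in V_{\{\lambda'\}}$, the codewords $(x^l-\gamma)v(x^m)$ and $(x^l-\gamma')v'(x^m)$ are linearly independent and supported on $H\cup(H+l)$. Some nonzero combination of them has weight less than $2N=d$, a contradiction.
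\end{proof}

\begin{example}
For the field and local codes of Example~\ref{ex:1}, the values $s=0,\dots,4$ give $d=17,18,24,26,27$. Each is attained by optimal cyclic codes of unbounded length. For $s\ge5$ we have $d\ge44>2\delta_3$, and the length is less than $2\cdot163\cdot27$.
\end{example}

For fixed $s$ and large $q\equiv1\pmod N$, Theorem~\ref{thm:main} provides codes of length $q-1$, so the order of growth in part (b) is exact. The factor $N$ cannot be removed in general. Let $q$ be even, $m=q+1$, $R\ge2$, and $3\delta\ge2N$. Form the arrays with rows $(\sum_{e\in S_h}a_{e,j}z^e)_{z\in G_h}$, $j\in\Z_m$. Take $(a_{0,j})_j$ in the $[m,m-1,2]$ parity-check code, and each other $(a_{e,j})_j$ in the cyclic $[m,m-2,3]$ Hamming code. The result is a cyclic code of dimension $(m-2)R+1$. A nonzero array has either three nonzero rows or two nonzero constant rows, so the distance is $2N>2\delta$, which is optimal. For $[3,2,2]$ local codes these parameters were obtained in \cite{FFCX}.

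\section{Optimality among all linear codes}\label{sec:all}
\subsection{Bounds for noncyclic codes}

We begin with two structural assumptions that can replace cyclicity. The first extends the bound of \cite{DMP}. The second allows arbitrary overlaps, and its proof follows the rank accumulation method of \cite{GHSY,KPLK}.

\begin{proposition}\label{prop:struct}
Let $\cC$ be a code of dimension $k$ and any length. Either of the following conditions implies that $\phi_\cC(t)\ge F_h(t)$ for all $t<k$.

(i) For each $i\le h$ the coordinates are partitioned into sets of size $n_i$ and rank at most $r_i$, and each partition refines the next.

(ii) For each $i\le h$, every coordinate lies in a set $B$ with $\rk B\le r_i$ and $d_j(\cC_B)\ge d_j(\cE_i)=n_i-F_i(r_i-j)$ for all $1\le j\le\rk B$.
\end{proposition}
\begin{proof}
(i) Order the coordinates so that the parts are intervals, and let $t=\sum a_ir_i$ be the greedy expansion. The first $F_h(t)$ coordinates split into $a_i$ parts of size $n_i$, $0\le i\le h$, so their rank is at most $t$.

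(ii) We claim that if $\rk X+t<k$, then some superset of $X$ has rank at most $\rk X+t$ and size at least $|X|+F_i(t)$. We use induction on $i$ and then on $t$, and we may assume that $X$ is closed. For $i=0$ add any $t$ coordinates. For $t<r_i$ use $F_i(t)=F_{i-1}(t)$.

If $t\ge r_i$, choose a set $B\not\subset X$ of level $i$, and let $j=\rk(X\cup B)-\rk X\ge1$. The words vanishing on $X$ restrict to a $j$-dimensional subcode of $\cC_B$, so $|B\setminus X|\ge n_i-F_i(r_i-j)$. The induction hypothesis for $X\cup B$ and $t-j$ adds $F_i(t-j)$ more coordinates. By Corollary~\ref{cor:F},
\[
n_i-F_i(r_i-j)+F_i(t-j)\ge n_i+F_i(t-r_i)=F_i(t).\qedhere
\]
\end{proof}

For $h=1$, condition (ii) holds for every code with locality $(r_1,\delta_1)$, because $d_j\ge\delta_1+j-1$. For $h\ge2$ the next theorem assumes nothing about the code beyond Definition~\ref{def:H}. In particular, the lengths of its local codes are unrestricted.

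\begin{theorem}\label{thm:all}
Let $h\ge2$, and suppose that the admissible parameters satisfy the following conditions:

(i) either $n_2>r_2\delta_1$, or $2=\delta_1<\delta_2$ and $(n_2,r_2)\ne(2n_1,n_1)$;

(ii) $n_i>r_in_{i-1}$ for $3\le i\le h$;

(iii) $r_{i+1}>2r_i^2n_i$ and $\delta_{i+1}\ge3r_in_i^2$ for $2\le i\le h$.

\noindent Then every $[n,k]$ code with locality $(r_1,\delta_1),\dots,(r_h,\delta_h)$ has distance at most $\delta_{h+1}=n-F_h(k-1)$.
\end{theorem}

For $h=2$, condition (ii) is void, and (iii) only asks that $k$ and $\delta_3$ be large. For instance, let the locality be $(2,2),(3,6)$ and let $6|(k-1)$. The theorem then gives the exact bound $d\le n-3(k-1)$, while \eqref{eq:SAK} gives $d\le n-\frac{17}6(k-1)$.

The proof is in Appendix~\ref{app:all}. The idea is that a code either has many disjoint repair groups of full rank, or has so many overlapping or deficient groups that its distance suffers. The second alternative uses the following lemma, proved in Appendix~\ref{app:rate}.

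\begin{lemma}\label{lem:rate}
Under condition (i) of Theorem~\ref{thm:all}, every code with locality $(r_1,\delta_1)$, distance at least $\delta_2$, and dimension $1\le j<r_2$ has length greater than $jn_2/r_2$.
\end{lemma}

\subsection{Limits of optimality}

One might hope that $\delta_{h+1}$ bounds the distance of all H-LRC codes for all admissible parameters. This fails for two reasons. The first is that shorter local codes can be more efficient.

\begin{example}
Let $(n_1,r_1)=(\delta_1+1,2)$ and $(n_2,r_2)=(2\delta_1+2,3)$ with $\delta_1\ge2$, so that $\delta_2=\delta_1+1$. Take $k=3a+1$ with $a$ odd, and let $n$ be a large multiple of $(\delta_1+2)n_2$. Then $\delta_3=n-a(2\delta_1+2)$. The one-level code of Theorem~\ref{thm:main} with $[\delta_1+2,2,\delta_1+1]$ local codes also has locality $(2,\delta_1),(3,\delta_2)$. Its distance exceeds $\delta_3$ by $(a(\delta_1-2)+\delta_1)/2$. Thus condition (i) of Theorem~\ref{thm:all} cannot be dropped, and its exceptional case does occur. Nor can the local lengths be left free in Theorem~\ref{thm:main}(b).
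\end{example}

The second reason is that overlapping repair groups can help, even if all local codes have exactly the parameters $[n_i,r_i,\delta_i]$.

\begin{example}
Let $(n_1,r_1)=(5,4)$, $(n_2,r_2)=(35,13)$, and $(n,k)=(980,27)$. Then $(\delta_1,\delta_2,\delta_3)=(2,20,910)$. We construct a code of distance at least $911$ over a large field. Over such a field, a generic $\kappa$-dimensional subcode of a given code has rank function $\min\{\kappa,\rk\}$.

Let $P$ be a $[9,7]$ code defined by two checks of weight $5$ that share one coordinate. Let $Q$ be an $[8,6]$ code defined by two checks of weight $5$ that share two coordinates and are not proportional on them. In either code, a set with $|X|-\rk X=1$ has rank at least $4$, and only the full set has $|X|-\rk X=2$. Hence in $Q\oplus P\oplus P\oplus P$ every set of rank at most $12$ has at most $15$ elements. A generic $13$-dimensional subcode $L$ is therefore a $[35,13,20]$ code covered by $[5,4,2]$ local codes. Let $K$ be the coordinate set of $Q$.

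Take disjoint sets $Y_1,\dots,Y_{36}$ of size $27$. Let $\cD$ consist of the words on $K\cup Y_1\cup\dots\cup Y_{36}$ whose restriction to each $K\cup Y_j$ lies in $L$. Let $X$ be a closed set of rank at most $26$ in $\cD$, and put $u_j=\rk(K\cup(X\cap Y_j))-6\le7$. Then $\rk(X\cup K)=6+\sum u_j$, and $|X\cap Y_j|\le u_j+\lfloor u_j/4\rfloor$ whenever $u_j\le6$.

If $X$ contains no set $K\cup Y_j$, then $|X\cap Y_j|\le15$ for all $j$ and $\sum u_j\le26$. This gives $|X|\le8+26\cdot\frac{15}7<64$. Otherwise $K\subset X$ and $\sum u_j\le20$. At most two of the $u_j$ equal $7$, and $|X|\le8+2\cdot27+7=69$. A generic $27$-dimensional subcode of $\cD$ thus has the required local codes and distance at least $911$. So cyclicity cannot be omitted from Theorem~\ref{thm:main}(b), nor condition (iii) from Theorem~\ref{thm:all}.
\end{example}

We have not determined the optimum over all linear codes outside the ranges above. The order of growth of the length of optimal cyclic codes when $n_h\nmid(q-1)$ also remains open.

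\appendices
\section{Proof of Lemma~\ref{lem:coset}}\label{app:coset}

Write $\phi=\phi_\cC$ and $a=\lfloor(k-1)/R\rfloor\ge2R$. For $j\le a$, Lemma~\ref{lem:super} and optimality give
\[
\phi(jR)+\phi(k-1-jR)\le\phi(k-1)=F(k-1)=jN+F(k-1-jR).
\]
Since $\phi\ge F$, we conclude that
\begin{equation}\label{eq:jR}
\phi(jR)=jN,\qquad 0\le j\le a .
\end{equation}
By Lemma~\ref{lem:super} again, $R\phi(j)\le\phi(jR)=jN$. Hence the function
\[
\psi(X)=R|X|-N\rk X
\]
is nonpositive on all sets of rank at most $2R$.

Call $X$ \emph{tight} if $\rk X\le R$ and $\psi(X)=0$. Translates of tight sets are tight. If $X$ and $Y$ are tight, then $\psi(X\cap Y)+\psi(X\cup Y)\ge0$ by submodularity. Both terms are nonpositive, so $X\cap Y$ is tight. By the definition of type there is a set $B$ of size $N$ and rank at most $R$, and it is tight.

We now argue as with the atoms of the isoperimetric method \cite{Ham}. Let $A$ be a smallest nonempty tight set, translated so that $0\in A$. For $g\in A$ the set $A\cap(A+g)$ is tight and nonempty, so $A+g=A$. Thus $A$ is a subgroup of $\Z_n$. Likewise, $B$ contains every coset of $A$ that it meets. Hence $|A|$ divides $N$ and $A\subset H$. It follows that $\rk H\le(N/|A|)\rk A=R$, and $\psi(H)\le0$ gives $\dim V=R$.

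Next let $1\le t<R$, and take a set $X$ with $\rk X\le t$ and $|X|\ge F(t)$. A subset of $X$ of the same rank lies in a union $U$ of $j\le t$ cosets of $H$. Then $\rk(U\cup X)=\rk U\le jR$, while $|U|=jN$. By \eqref{eq:jR}, no coordinate can be added to $U$ without raising the rank above $jR$. So $X\subset U$ and $\rk U=jR$, which means that $\cC_U$ is a direct sum of $j$ copies of $V$.

The parts of $X$ in these cosets therefore have ranks $t_1,\dots,t_j$ with sum at most $t$. Lemma~\ref{lem:super}, applied to the cyclic code $V$, gives
\[
F(t)\le|X|\le\sum_l\phi_V(t_l)\le\phi_V(t).
\]
Thus for each $1\le e\le R$ there are $F(e-1)$ coordinates of rank at most $e-1$ in $V$. Every $e$-dimensional subcode has a nonzero word that vanishes on them. \qed

\section{Proof of Theorem~\ref{thm:all}}\label{app:all}

Call a code an \emph{$i$-level code} if it has locality $(r_1,\delta_1),\dots,(r_i,\delta_i)$. We prove by induction on $i\le h$ that every $i$-level code $\cD$ has the following two properties.
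\begin{itemize}
\item[(A$_i$)] $\phi_\cD(t)\ge(t-r_i+1)n_i/r_i$ for all $t<\dim\cD$.
\item[(B$_i$)] If $\dim\cD=r_{i+1}$ and $d(\cD)\ge\delta_{i+1}$, then either $\phi_\cD(r_{i+1}-1)>F_i(r_{i+1}-1)$, or $\phi_\cD(t)\ge F_i(t)$ for all $t<r_{i+1}$.
\end{itemize}
The theorem follows from (B$_h$). For $i=1$ both properties follow from $\phi_\cD\ge F_1$, which holds by Proposition~\ref{prop:struct}(ii). Let $i\ge2$, $N=n_i$, and $R=r_i$.

\emph{Lengths of local codes.} Consider an $(i-1)$-level code of length $\ell$, dimension $1\le j\le R$, and distance at least $\delta_i$. If $j=R$, then (B$_{i-1}$) gives $\ell\ge N$. It also shows that if $\ell=N$, then $\phi(t)\ge F_{i-1}(t)$ for all $t<R$.

If $j<R$, then $\ell>jN/R$. For $i=2$ this is Lemma~\ref{lem:rate}. For $i\ge3$, property (A$_{i-1}$), Corollary~\ref{cor:F}, and condition (ii) give
\[
\ell\ge\delta_i+(j-r_{i-1})\frac{n_{i-1}}{r_{i-1}}\ge N-(R-j-1+r_{i-1})\frac{n_{i-1}}{r_{i-1}}\ge N-(R-j)n_{i-1}>\frac{jN}R .
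\]

\emph{Adding a repair group.} Let $\cD$ be an $i$-level code. We may delete its zero coordinates, since this only decreases $\phi_\cD$. Put $\psi(X)=R|X|-N\rk X$, and let $X\vee B$ be the smallest closed set containing $X\cup B$.

Let $X$ be closed, let $B\not\subset X$ be a group of level $i$, and let $j=\rk(X\cup B)-\rk X$. The words that vanish on $X$, restricted to $B\setminus X$, form an $(i-1)$-level code of dimension $j\ge1$ and distance at least $\delta_i$. By the above,
\begin{equation}\label{eq:step}
\psi(X\vee B)\ge\psi(X),\quad\text{with strict inequality if $j<R$ or $X\vee B\ne X\cup B$.}
\end{equation}
Starting from a closed set $X$ of rank at most $t<\dim\cD$, add groups for as long as the rank stays at most $t$. The final rank is at least $t-R+1$, so
\begin{equation}\label{eq:fill}
R\,\phi_\cD(t)\ge N(t-R+1)+\psi(X).
\end{equation}
The choice $X=\emptyset$ proves (A$_i$).

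For (B$_i$), put $\kappa=r_{i+1}$ and $a=\lfloor(\kappa-1)/R\rfloor$. By (iii), $a\ge N$. Call a group of level $i$ \emph{full} if its rank is $R$. Every full group has at least $N$ elements.

\emph{Case 1: there are $a+1$ pairwise disjoint full groups.} If all of them have more than $N$ elements, the union of $a$ of them shows that
\[
\phi_\cD(\kappa-1)\ge a(N+1)\ge(a+1)N>F_i(\kappa-1).
\]
Otherwise one of them has exactly $N$ elements. For each $t<\kappa$ it contains $F_{i-1}(t\bmod R)$ coordinates of rank at most $t\bmod R$. Adding $\lfloor t/R\rfloor$ of the other groups gives $\phi_\cD(t)\ge F_i(t)$.

\emph{Case 2: there are no such groups.} Fix a maximal family of pairwise disjoint full groups, and let $K$ be its union. Since $\rk K\le aR<\kappa$, at least $d(\cD)\ge3RN^2$ coordinates lie outside $K$. Start with $X=\emptyset$ and perform the following round up to $RN$ times. Choose a coordinate $x\notin X\cup K$ and a group $B\ni x$.
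\begin{itemize}
\item If $B$ is not full, replace $X$ by $X\vee B$.
\item If $B$ is full, it meets a member $B'$ of the family. Let $X'=X\vee B'$. If $x\in X'$, replace $X$ by $X'$; in this case $X'\ne X\cup B'$. If $x\notin X'$, replace $X$ by $X'\vee B$; in this case $B$ meets $X'$, so it adds less than $R$ to the rank.
\end{itemize}
By \eqref{eq:step}, each round increases $\psi(X)$ by at least $1$. It increases the rank by at most $2R$, so throughout the process $\rk X\le2R^2N<\kappa$.

If all $RN$ rounds are completed, then $\psi(X)\ge RN$. If at some point no $x$ is available, then $|X|\ge3RN^2$, and again $\psi(X)\ge R^2N^2\ge RN$. Now \eqref{eq:fill} and Corollary~\ref{cor:F} give $\phi_\cD(\kappa-1)\ge\kappa N/R>F_i(\kappa-1)$. This completes the induction. \qed

\section{Proof of Lemma~\ref{lem:rate}}\label{app:rate}

Let the code have length $\ell$, and put $N=n_2$, $R=r_2$. If $N>R\delta_1$, then Proposition~\ref{prop:struct}(ii) and Lemma~\ref{lem:F} give
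\[
\ell\ge\delta_2+F_1(j-1)\ge N-(R-j)\delta_1>jN/R .
\]

Now let $2=\delta_1<\delta_2$ and $r=r_1$, so that $n_1=r+1$. Write
\[
N=\nu n_1,\qquad R=\nu r-\beta,\qquad\beta=\epsilon r+b,\quad0\le b<r .
\]
By \eqref{eq:delta}, $\delta_2-2=\epsilon n_1+b=\beta+\epsilon$, and hence $\beta\ge1$. With $\eta=\ell-j$, we must show that $\eta N>(\nu+\beta)\ell$. This is clear if $\ell\ge N$, so let $\ell<N$. Put $\mu=\lceil\ell/n_1\rceil\le\nu$ and $x=\mu n_1-\ell\le r$. If $\eta\ge\mu+\beta$, then
\[
\frac\eta\ell\ge\frac{\mu+\beta}{\mu n_1}\ge\frac{\nu+\beta}{N},
\]
and one of these inequalities is strict because $\ell<N$. So we may assume that $\eta\le\mu+\beta-1$.

Every coordinate is in the support of a parity check of weight at most $n_1$. A minimal collection of such checks covering all coordinates is linearly independent and has at least $\mu$ members. We keep $\mu$ of them and count their overlaps, in the spirit of \cite{WZ}. For a subfamily $\cF$, let $e(\cF)\ge0$ be $n_1|\cF|$ minus the number of coordinates that $\cF$ covers. The whole family has $e\ge x$.

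Let $c=\eta-\delta_2+2$. By the Singleton bound and our assumption, $1\le c\le\mu-1-\epsilon$. Any $c$ of the checks leave at most $\delta_2-2$ coordinates uncovered. Indeed, the parity-check matrix has rank at most $\eta-c=\delta_2-2$ on the uncovered coordinates, while any $\delta_2-1$ of its columns are independent. For $|\cF|=c$ this says that
\[
\mu n_1-x\le(c+\epsilon)n_1+b-e(\cF).
\]
Since $x+b<2n_1$, it follows that $c=\mu-1-\epsilon$, that $\eta=\mu+\beta-1$, and that
\begin{equation}\label{eq:exc}
0\le e(\cF)\le x+b-n_1\le x-2\qquad\text{whenever }|\cF|=c .
\end{equation}

Consider a family of $p\ge2$ checks with $e(\cF)=e$. Removing one check lowers $e$ by $n_1$ minus the number of coordinates covered by that check alone. These $p$ decrements add up to at most $2e$. So some removal leaves a value of at least $e-\lfloor2e/p\rfloor$, which is a nondecreasing function of $e$. We remove $\epsilon+1$ checks in this way, starting from the whole family.

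If $\mu>(\epsilon+1)x$, then the last removal has $p>x$, and all earlier ones have $p>2x$. The resulting family has $c$ members and $e\ge x-1$, contrary to \eqref{eq:exc}. Hence $\mu\le(\epsilon+1)x$, and
\begin{equation}\label{eq:chain}
x\beta\ge(\epsilon+1)xb\ge\mu b\ge\mu(n_1-x),
\end{equation}
where the last step uses \eqref{eq:exc}. Therefore
\[
\eta N-(\nu+\beta)\ell=(\nu-\mu)\big((\beta-1)n_1+x\big)+\big(x\beta-\mu(n_1-x)\big)\ge0 .
\]

Equality requires $\nu=\mu$ and equality throughout \eqref{eq:chain}, that is, $\epsilon=0$ and $\mu=x=n_1-b$. Then one removal leaves $e\ge x-2$, while \eqref{eq:exc} gives $e=0$. Thus $\nu=x=2$ and $b=r-1$. This is the excluded case $(N,R)=(2n_1,n_1)$. \qed

\end{document}
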